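\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\W}{\mathsf{W}}
\newcommand{\QW}{\mathsf{QW}}
\newcommand{\SQW}{\mathsf{SQW}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\FPQT}{\mathsf{FPQT}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\title{Completeness of Weighted Local Hamiltonian Problems\\ for the First Level of the Quantum Weft Hierarchy}
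\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted local Hamiltonian problem asks for the least energy of a local Hamiltonian among states of Hamming weight $k$. Bremner, Ji, Li, Mathieson and Morales placed it in $\QW[1]$ and asked whether it is complete for this class. We show that it is, already for $2$-local Hamiltonians that conserve particle number. The reduction from weft-$1$ circuits is deterministic for every finite gate set, and randomized when arbitrary one- and two-qubit gates are allowed. The proof characterizes weft-$1$ verification by $\QMA$ verifiers on $f(k)\log n$ qubits. It follows that weft-$1$ quantum circuits have a normal form, and that $\QW[1]$ contains the entire classical $\W$-hierarchy.
\end{abstract}

\section{Introduction}

Parameterized complexity classifies hard problems by the circuits needed to check a solution of Hamming weight $k$~\cite{DF13}. The class $\W[1]$ allows circuits of constant depth with one large gate on each path. Much of its usefulness comes from its complete problems, such as \textsc{$k$-Independent Set}. Their completeness rests on a normalization theorem, which replaces any such circuit by a single conjunction of small constraints.

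A quantum version of this theory was introduced in~\cite{BJM22}, along with the classes $\FPQT$ and $\QW[t]$. Its natural candidate for a complete problem is \textsc{Weight-$k$ $\ell$-Local Hamiltonian}, the ground energy problem for a system with $k$ excitations. Bremner, Ji, Li, Mathieson and Morales~\cite{BJL25} proved that this problem lies in $\QW[1]$, and that it is hard for $\W[1]$ and for the miniaturized class $\QM[1]$. As far as we know, these are the best bounds to date. They left open whether it is $\QW[1]$-complete, whether $\QW[1]$ has any natural complete problem, and whether quantum weft-$1$ circuits can be normalized. The obstacle they identified is that a weft-$1$ circuit need not preserve weight, so that its history state is of no use as a low-weight witness.

This paper removes that obstacle by compressing the verifier. A weft-$1$ circuit acts on polynomially many qubits. We show that its acceptance operator on weight-$k$ witnesses can be reproduced on $f(k)\log n$ qubits.

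The task is related to estimating output probabilities of shallow circuits. After work of Bravyi, Gosset and Movassagh~\cite{BGM21} and of Bravyi, Gosset and Liu~\cite{BGL24}, a polynomial-time algorithm for this was recently found by Coudron, Gullans, Nelson, Rajakumar and Tan~\cite{CGN26}. Their algorithm uses a dependency graph of bounded degree, which classical fanout destroys. We also need to work in small space, and to approximate a matrix of dimension $\binom nk$ in operator norm.

\subsection{Summary of Main Results}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every $\ell\ge2$, \textsc{Weight-$k$ $\ell$-Local Hamiltonian} is $\QW[1]$-complete. Hardness holds under $\FPQT$ reductions if weft-$1$ circuits use a finite gate set. It holds under randomized $\FPQT$ reductions if they use arbitrary one- and two-qubit gates.
\end{theorem}

The range of $\ell$ is the best one can expect. For $\ell=1$ only the diagonal entries of the terms contribute on weight-$k$ states, and the problem is solved by sorting.

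The distinction between the two gate models is a real limitation of the result. An $\FPQT$ reduction in the sense of~\cite{BJM22} must output one fixed string with high probability. Our reduction for arbitrary gates outputs a correct instance with high probability, but that instance depends on its random choices.

The proof also gives a normal form. Let $\SQW[1]$ be the class of~\cite{BJL25} in which the only large gate is a final AND.

\begin{theorem}[Informal version of Corollaries~\ref{cor:normal} and~\ref{cor:W}]
Over finite gate sets $\QW[1]=\SQW[1]$, and this class does not depend on the choice of a gate set containing $\mathsf H$, $\mathsf T$ and CNOT. It contains $\W[\mathrm{SAT}]$, and hence $\W[t]$ for every $t$.
\end{theorem}

\subsection{Proof Techniques}

We call a verifier \emph{narrow} if it uses $f(k)\log n$ qubits and $f(k)\poly(n)$ gates. We reduce weft-$1$ circuits to narrow ones, and prove that narrow circuits and weighted Hamiltonians are equivalent.

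First, we write the acceptance operator as a combination of $O(1)$ operators of the form $F=\prod_i(I-Q_i)$. Here the $Q_i$ are commuting local projectors, which we call clauses.

Second, we estimate expectations of such products in logarithmic space, using a table prepared by the reduction. For finite gate sets we adapt Trevisan's decision trees for $k$-DNF counting~\cite{Tre04}. For arbitrary gates we delete most of the circuit at random, so that it breaks into small pieces as noisy circuits do~\cite{AB96}. We then extrapolate to the intact circuit, in the spirit of zero-noise extrapolation~\cite{TBG17}.

Third, we pass from entries to the whole matrix. An entry $\bra xF\ket y$ depends only on a short summary of the violated clauses, which is a representative family in the sense of Monien~\cite{Mon85}. We prepare this summary coherently and use it to factor the matrix, as in Szegedy's quantum walks~\cite{Sze04}. A single summary can have probability $n^{-\Omega(k)}$, far below the precision of our estimates. The key lemma shows that almost all summaries are the product of a local probability, which can be computed accurately, and a conditional probability that is at least inverse polynomial.

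Finally, we simulate a narrow circuit by $O(k)$ particles, each with its own clock~\cite{MLM07}. This gives locality $2$. The return to weft-$1$ circuits follows~\cite{BJL25}, with the gate set made explicit.

\subsection{Organization}

Section~\ref{sec:background} fixes the definitions and standard tools. Section~\ref{sec:main} proves completeness. Section~\ref{sec:consequences} derives the structural consequences, and Section~\ref{sec:discussion} lists what remains open.

\section{Background and Notation}\label{sec:background}

We use the definitions of~\cite{BJL25}. A state has \emph{weight $k$} if it is supported on strings of Hamming weight $k$.

\begin{definition}[\textsc{Weight-$k$ $\ell$-Local Hamiltonian}$(a,b)$]
The instance is a sum $H$ of $\poly(n)$ terms on $n$ qubits, each of norm at most $1$ and acting on at most $\ell$ qubits. The parameter is $k$. Decide whether the least energy of a weight-$k$ state is at most $a$ or at least $b$, where $b-a\ge1/\poly(n)$.
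\end{definition}

Circuits consist of one- and two-qubit gates, Toffoli gates with any number of controls, and \emph{classical fanout} gates. A classical fanout copies one qubit in the computational basis onto fresh ancillas, which are afterwards used only as controls. The \emph{weft} is the largest number of Toffoli gates on a path from a witness or ancilla qubit to the output.

\begin{definition}
In \textsc{Weight-$k$ Weft-$1$ Depth-$d$ Quantum Circuit Satisfiability}$(c,s)$, one decides whether the largest acceptance probability of a weight-$k$ witness is at least $c$ or at most $s$. The class $\QW[1]$ consists of the problems $\FPQT$-reducible to it for some constant $d$ and some $c-s\ge1/\poly(n)$. In $\SQW[1]$ the only Toffoli gate is a final AND, and in $\SQW_1[1]$ we also require $c=1$.
\end{definition}

We assume that thresholds and gate entries can be computed to any number of bits in polynomial time. We write $\QW^{\cG}[1]$ and $\SQW^{\cG}[1]$ when the one- and two-qubit gates come from a fixed finite set $\cG$. A \emph{randomized} reduction must output, with probability at least $2/3$, an instance that satisfies the promise and has the correct answer.

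Throughout, $N$ bounds the input length and the inverse of the promise gap. The symbol $f(k)$ denotes a computable function that may change from line to line. The bounds $\poly(N)$ and $O(\cdot)$ may depend on the depth, locality and gate set, but never on $k$. By padding, \emph{we assume that $N$ exceeds any fixed computable function of $k$}.

\begin{definition}[\textsc{Narrow Circuit Satisfiability}]
The instance consists of $N$ in unary, thresholds with $c-s\ge1/N$, and a circuit of at most $N$ gates from $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$ on at most $k\log N$ qubits. Some qubits hold an unrestricted witness and the others start in $\ket0$. The parameter is $k$. Decide whether the largest acceptance probability is at least $c$ or at most $s$.
\end{definition}

Our reductions first compute a \emph{table} of $\poly(N)$ bits. Consider a function $g$ whose argument and value have $f(k)\log N$ bits. It is \emph{logspace} if it can be computed in work space $O(\log N)$ from its read-only argument and the table. It is \emph{cheap} if we can construct, in time $\poly(N)$, a reversible circuit for $\ket{u,a}\mapsto\ket{u,a\oplus g(u)}$ with $f(k)\log N$ clean ancillas.

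Logspace functions are cheap, because space $S$ can be simulated reversibly in space $O(S)$ and time $2^{O(S)}$~\cite{LMT00}. In particular, arithmetic and table lookup are cheap. A straight-line program of $f(k)$ cheap steps is cheap, by computing, copying and uncomputing. A sum of $\poly(N)$ values of a cheap function is cheap, by using an accumulator. We will nest such sums only to constant depth.

An operator $A$ on $f(k)\log N$ qubits is \emph{encodable with normalization $\Lambda$} if, for each constant $C$, we can construct in time $\poly(N)$ a circuit $U$ with $f(k)\log N$ ancillas and $\|\Lambda\bra0U\ket0-A\|\le N^{-C}$. We use the following standard facts about block encodings; see~\cite{GSLW19}. In them, $g$ needs to be cheap only up to any inverse-polynomial precision.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item If $\pi$ is a cheap involution and $g$ is cheap with $|g|\le1$, then the \emph{weighted permutation} $\sum_u g(u)\ket{\pi(u)}\bra u$ is encodable with normalization $1$.
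\item If $g\ge0$ is cheap, $c$ takes $\poly(N)$ values and $\sum_cg(u,c)\le1$, then $\ket u\mapsto\sum_c\sqrt{g(u,c)}\ket{u,c}$ is encodable with normalization $1$.
\item Adjoints, products of $f(k)$ factors, and linear combinations of $\poly(N)$ terms are encodable. Normalizations multiply in products and add, with the moduli of the coefficients, in combinations.
\item Let $M\ge0$, and let $\widehat M$ be encodable with normalization $\Lambda\le\poly(N)$, where $\|\widehat M-M\|\le\varepsilon$. For each constant $C$ there is a narrow circuit whose largest acceptance probability is within $(\varepsilon+N^{-C})/\Lambda$ of $\frac12+\|M\|/2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compute $g$, rotate an ancilla, uncompute, and apply $\pi$ in place. For (2), prepare $c$ bit by bit from partial sums~\cite{GR02}. Item (3) is the usual calculus of block encodings, and (4) is the Hadamard test. Rotations are compiled by the Solovay--Kitaev theorem.
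\end{proof}

We store a string of weight $k$ as the sorted list of its ones. Operators on such strings are extended by zero to invalid lists.

\begin{lemma}[Amplification~\cite{NWZ09,GSLW19}]\label{lem:amp}
An instance of \textsc{Narrow Circuit Satisfiability} can be converted in time $\poly(N)$ into a circuit on $O(k\log N)$ qubits with $\poly(N)$ gates and thresholds $(1-2^{-N},2^{-N})$.
\end{lemma}

This is fast $\QMA$ amplification. It uses one extra qubit, $O(N/(c-s))$ calls to the circuit and its inverse, reflections about the initial state of the ancillas, and efficiently computable rotations~\cite{Haa19}.

\begin{lemma}[Kitaev~\cite{KSV02}]\label{lem:kitaev}
Let $U_1,\dots,U_T$ be unitaries and let $\Pi_0,\Pi_{\rm rej}$ be projectors. Let $H_{\rm in}\ge I-\Pi_0$ satisfy $H_{\rm in}\Pi_0=0$. Put
\begin{align*}
H_K={}&\frac12\sum_{t=1}^T\Bigl(\proj{t-1}+\proj t-\ket t\bra{t-1}\otimes U_t-\ket{t-1}\bra t\otimes U_t^\dagger\Bigr)\\
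&+\proj0\otimes H_{\rm in}+\proj T\otimes\Pi_{\rm rej}.
\end{align*}
If $U_T\cdots U_1$ rejects some state in the range of $\Pi_0$ with probability at most $\varepsilon$, then $\lambda_{\min}(H_K)\le\varepsilon$. If it rejects every such state with probability at least $3/4$, then $\lambda_{\min}(H_K)\ge c_0/T^3$ for an absolute constant $c_0>0$.
\end{lemma}

\section{Weighted Local Hamiltonian is $\QW[1]$-Complete}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $\ell\ge2$ and $d$, and let all promise gaps be inverse polynomial.
\begin{enumerate}
\item \textsc{Weight-$k$ Weft-$1$ Depth-$d$ Quantum Circuit Satisfiability} reduces to \textsc{Weight-$k$ $2$-Local Hamiltonian}$(0,1)$ in time $f(k)\poly(N)$. The reduction is deterministic for each finite gate set, and randomized for arbitrary gates.
\item \textsc{Weight-$k$ $\ell$-Local Hamiltonian} is in $\SQW^{\cG}[1]$ for $\cG=\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$.
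\end{enumerate}
In particular, \textsc{Weight-$k$ $\ell$-Local Hamiltonian}$(0,1)$ is $\QW^{\cG}[1]$-complete for every finite $\cG\supseteq\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$. It is $\QW[1]$-complete under randomized $\FPQT$ reductions.
\end{theorem}

Sections~\ref{sec:adaptive}--\ref{sec:encode} reduce weft-$1$ circuits to narrow circuits. Section~\ref{sec:twolocal} constructs the Hamiltonian, and Section~\ref{sec:back} proves containment.

\subsection{Adaptive Shallow Circuits}\label{sec:adaptive}

An \emph{adaptive circuit} acts on $n$ qubits in $O(1)$ layers. A layer applies one- and two-qubit gates to disjoint sets of qubits, and then measures some qubits in the computational basis. Each gate is either fixed or selected from two given unitaries by one outcome of an earlier layer. Every qubit is measured exactly once and is not touched afterwards.

Some qubits are \emph{designated}, and $F$ is the effect of the event that all their outcomes are $0$. Let $X$ be the set of input strings that have weight $k$ on the witness qubits and are zero on the ancillas. We write $F|_X$ for the corresponding principal submatrix.

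\begin{lemma}\label{lem:normal}
Given a weft-$1$ circuit of constant depth, we can construct $O(1)$ adaptive circuits and real numbers $c_j=O(1)$ such that its acceptance operator on weight-$k$ witnesses is $\sum_jc_jF_j|_X$. If the given circuit uses a finite gate set, so do the adaptive circuits.
\end{lemma}

\begin{proof}
By deferred measurement, we can replace each classical fanout by a measurement of its source, whose outcome selects the gates that the copies controlled. Whenever this bit is needed as a qubit, we write it into a fresh ancilla. This covers later uses of the source, controls of Toffoli gates, and the output. Counting classical wires as edges, the depth remains constant and the weft remains at most $1$. Discard all operations with no path to the output.

Call an operation \emph{late} if a nonempty path leads to it from a Toffoli gate. No Toffoli gate is late. Call the remaining operations, other than Toffoli gates, \emph{early}. We may run the early operations first, then the Toffoli gates, which act on disjoint qubits, and then the late operations.

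A late operation has at most three incoming wires, and reaches the output through $O(1)$ late operations. So there are $O(1)$ late operations, and hence $O(1)$ Toffoli gates. Write the early outcomes that they use into fresh qubits. The late part then measures an effect $0\le O\le I$ on a set $J$ of $O(1)$ qubits.

A Toffoli gate equals $I-2\Pi$, where $\Pi$ is the product of $\proj1$ on the controls and $\proj-$ on the target. Conjugating $O$ by all the Toffoli gates therefore gives $O(1)$ terms. Each is a bounded operator on $J$, tensored with single-qubit Pauli eigenprojectors outside $J$. Expand the operators on $J$ in products of Pauli eigenprojectors too. The sum is Hermitian, so we may take real parts of the coefficients. Each resulting product is the event that certain outcomes are $0$ after a layer of single-qubit Clifford gates.
\end{proof}

Fix one adaptive circuit. We identify each outcome with the qubit $v\in[n]$ that produces it. For $z\in\{0,1\}^n$, let $U_z$ be the product of the gates selected by $z$, and put
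\[
P_v(z)=U_z^\dagger\,\proj{z_v}_v\,U_z .
\]
For fixed $z$ these projectors commute. Let $B_v\ni v$ be the set of input qubits in the backward light cone of $v$ along the qubit wires, and put $B_A=\bigcup_{v\in A}B_v$. Let $A_v$ be the smallest set that contains $v$ and includes $A_u$ whenever $u$ selects a gate in that light cone. Then $P_v(z)$ is supported on $B_v$ and depends only on the restriction of $z$ to $A_v$.

There is a constant $w$ such that $|A_v|\le w$, $|B_{A_v}|\le w$, and each qubit lies in at most $w$ of the sets $B_v$. Call $u$ and $v$ \emph{adjacent} if $B_u\cap B_v\ne\emptyset$. Each outcome is adjacent to at most $w^2$ outcomes, itself included.

A set $A$ is \emph{closed} if $A_v\subseteq A$ for all $v\in A$. For an assignment $b$ to a closed set $A$, put $[b]=\prod_{v\in A}P_v(b)$. The projectors $[z]=U_z^\dagger\proj zU_z$ are the effects of the circuit. They are mutually orthogonal: if $v$ is an earliest outcome on which $z$ and $z'$ differ, then $P_v(z)P_v(z')=0$. Summing over the outcomes outside $A$, latest first, shows that $[b]$ is the sum of the $[z]$ with $z$ extending $b$. Thus all the projectors $[b]$ commute and represent events.

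A \emph{clause} $i$ is an assignment $b_i$ to a set $A(i)=A_v$, where $v$ is designated and $b_i(v)=1$. It is \emph{violated} if $z$ extends $b_i$. Number the clauses $1,\dots,m$, and put
\[
Q_i=[b_i],\qquad B(i)=B_{A(i)},\qquad F_\cC=\prod_{i\in\cC}(I-Q_i).
\]
Then $Q_i$ is supported on $B(i)$, and $F=F_{[m]}$.

Let $b$ be an assignment to a closed set $A$. If $b_i$ conflicts with $b$, then $[b]Q_i=0$. Otherwise
\begin{equation}\label{eq:residual}
[b]\,Q_i=[b]\,Q_i^A,\qquad\text{where }Q_i^A=\prod_{v\in A(i)\setminus A}P_v(b_i).
\end{equation}
We call $A(i)\setminus A$ the \emph{residual} of $i$, and $B_{A(i)\setminus A}$ its \emph{residual support}.

\subsection{Hitting Sets and Commuting Projectors}

Let $\cV$ be a finite family of sets, each of size at most $w$. Put $h_\cV(T)=1$ if $T$ meets every member of $\cV$, and $h_\cV(T)=0$ otherwise. Define
\[
\mu_\cV(S)=\sum_{T\subseteq S}(-1)^{|T|}h_\cV(T).
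\]
The next bound is an elementary relative of the switching lemma~\cite{Has86}.

\begin{lemma}\label{lem:mobius}
For every $j\ge0$ we have $\sum_{|S|=j}|\mu_\cV(S)|\le(2w)^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is clear, as is the case of an empty family. Otherwise fix $e\in\cV$. Then $\mu_\cV(S)=0$ unless $S$ contains some $v\in e$. In that case $\mu_\cV(S)=\mu_\cV(S\setminus v)-\mu_{\cV_v}(S\setminus v)$, where $\cV_v$ consists of the members that avoid $v$. Summing over $v\in e$ gives at most $w\cdot2\cdot(2w)^{j-1}$.
\end{proof}

A random set \emph{of density $s$} contains each element independently with probability $s$. Let $g_\cV(s)$ be the probability that such a set includes no member of $\cV$. Thus $g_\cV(1)$ is $1$ if $\cV$ is empty, and $0$ otherwise.

\begin{lemma}[Extrapolation]\label{lem:extrap}
Fix $w$ and $s_0\in(0,1)$. Given $\eta\in(0,1/2)$, we can compute in time $\poly(1/\eta)$ numbers $s_j\in(0,s_0]$ and $c_j$ with $\sum_j|c_j|\le\poly(1/\eta)$, such that every $\cV$ satisfies
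\[
\Bigl|\sum_jc_jg_\cV(s_j)-g_\cV(1)\Bigr|\le\eta .
\]
\end{lemma}

\begin{proof}
M\"obius inversion gives $g_\cV(1-q)=\sum_S(-q)^{|S|}\mu_\cV(S)$. Put $\rho=1/(100w)$ and $q_j=\rho(1+j/D)$ for $0\le j\le D$. Let $a_j$ be the Lagrange weights for evaluation at $0$ from these points. Then
\[
\sum_j|a_j|\le\sum_j\frac{(2D)^D}{j!\,(D-j)!}=\frac{(4D)^D}{D!}\le11^D .
\]
Interpolation is exact in degrees up to $D$. By Lemma~\ref{lem:mobius}, its error on $g_\cV(1-q)$ is at most $11^D\sum_{r>D}(4w\rho)^r\le2^{-D}$. Apply this to the members of $\cV$ that are included in a random set of density $s$, and average. This gives
\[
\Bigl|\sum_ja_j\,g_\cV\bigl(s(1-q_j)\bigr)-g_\cV(s)\Bigr|\le2^{-D}\qquad(0<s\le1).
\]
Start from $s=1$ and substitute this approximation $r$ times, where $r$ is a constant with $(1-\rho)^r\le s_0$. In each round, choose $D$ so that $2^{-D}$ times the current total modulus of the coefficients is at most $\eta/r$. That total remains polynomial in $1/\eta$.
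\end{proof}

The following lemma says that deleting a constant fraction of the qubits raises a small acceptance probability by a fixed power. For classical product distributions, such a bound follows from Shearer's inequality.

\begin{lemma}[Thinning]\label{lem:thin}
There is $\delta=\delta(w)\in(0,1)$ with the following property. Let $Q_i$ be commuting projectors supported on sets $L_i$ of at most $w$ qubits, and let $\ket y$ be a computational basis state. For a set $Z$ of qubits, put
\[
r=\bra y\prod_i(I-Q_i)\ket y,\qquad r_Z=\bra y\prod_{i:\,L_i\subseteq Z}(I-Q_i)\ket y .
\]
If $Z$ is random of density $\delta$, then $\E\,r_Z\ge\sqrt{r/2}$.
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $r>0$. Put $G_T=\prod_{i:\,L_i\cap T=\emptyset}(I-Q_i)$ and $\ket\varphi=G_\emptyset\ket0$, so that $\|\varphi\|^2=r$. Let $\Pi_S$ project onto the strings that are $1$ throughout $S$. If $\emptyset\ne T\subseteq S$, then $G_T$ does not act on $T$, so $\Pi_SG_T\ket0=0$. Hence
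\[
\Pi_S\ket\varphi=\Pi_SD_S\ket0,\qquad\text{where }D_S=\sum_{T\subseteq S}(-1)^{|T|}G_T .
\]
On a joint eigenspace of the $Q_i$, the operator $D_S$ equals $\mu_\cV(S)$ for $\cV=\{L_i:Q_i=1\}$. By Lemma~\ref{lem:mobius} and the bound $|\mu_\cV(S)|\le2^{|S|}$,
\[
\sum_{|S|=j}\|\Pi_S\varphi\|^2\le\sum_{|S|=j}\bra0D_S^2\ket0\le(4w)^j .
\]
Let $\xi$ be the set of ones obtained by measuring $\ket\varphi/\sqrt r$. We have shown that $\E\binom{|\xi|}j\le(4w)^j/r$. With $\lambda=1+1/(8w)$, the binomial theorem gives $\E\lambda^{|\xi|}\le2/r$.

The projector $G_{Z^c}$ acts only on $Z$ and fixes $\ket\varphi$. Therefore
\[
\bigl\|\bra0_Z\ket\varphi\bigr\|^2=\bigl\|\bra0_ZG_{Z^c}\ket\varphi\bigr\|^2\le r_Z\,r ,
\]
which says that $r_Z\ge\Pr_\xi[\xi\cap Z=\emptyset]$. Choose $1-\delta=\lambda^{-1/2}$. Jensen's inequality gives $\E\,r_Z\ge\E\lambda^{-|\xi|/2}\ge(2/r)^{-1/2}$.
\end{proof}

\subsection{Estimating Probabilities in Logarithmic Space}

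A \emph{query} is a string of $f(k)\log N$ bits that specifies a set $\cC$ of clauses and a product $\ket\sigma$ of single-qubit Pauli eigenstates. We fix a format in which membership in $\cC$, and the state of each qubit, are logspace functions of the query.

\begin{proposition}\label{prop:estimate}
Let $\eta=1/\poly(N)$. In time $\poly(N)$ we can compute a table for which a logspace function estimates $\bra\sigma F_\cC\ket\sigma$ within $\eta$ on every query. The construction is deterministic for a finite gate set. For arbitrary gates it is randomized and fails with probability at most $1/N$.
\end{proposition}

\begin{proof}[Proof for a finite gate set]
Probabilities refer to the input $\ket\sigma$, and only clauses in $\cC$ are considered. Up to relabelling qubits, there are finitely many operators $Q_i^A$. Their expectations in $\ket\sigma$ are therefore either $0$ or at least some constant $p_0>0$. The table records which case holds for each local state. Choose $L=O(\log N)$ with $(1-p_0)^L\le\eta/2$.

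We build a decision tree. A node is an assignment $b$ to a closed set $J$, and the root has $J=\emptyset$. Let $\Gamma(J)$ be the set of outcomes adjacent to $J$. Call a clause \emph{free} at the node if it is consistent with $b$, its residual is nonempty and disjoint from $\Gamma(J)$, and $\bra\sigma Q_i^J\ket\sigma>0$. Its residual support is then disjoint from $B_J$.

Choose a family of free clauses with pairwise disjoint residual supports that either has $L$ members or is maximal. If it has $L$ members, the node is an \emph{aborting} leaf. By~\eqref{eq:residual}, the conditional probability of violating no clause is then at most $(1-p_0)^L$. Otherwise let $J'$ be the smallest closed set containing all outcomes adjacent to $J$ or to a chosen residual. The children of the node are the extensions of $b$ to $J'$. We stop at depth $w$. Since $|J'|=O(|J|+L)$, every node has $|J|=O(\log N)$.

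Call a clause \emph{live} at a node if, with positive probability, it is violated and $z$ extends $b$. Suppose that a live clause has a nonempty residual at an internal node. Either its residual meets $\Gamma(J)$, or it is free by~\eqref{eq:residual}. In the second case, maximality shows that its residual is adjacent to a chosen one. In both cases the residual meets $J'$. A clause that is live at a node is live at its ancestors, so at depth $w$ every live clause has an empty residual.

Now sum $\bra\sigma[b]\ket\sigma$ over the nodes at depth $w$ for which $b$ violates no clause with $A(i)\subseteq J$. The sum differs from $\bra\sigma F_\cC\ket\sigma$ only by the contribution of the aborting leaves, which is at most $\eta/2$.

It remains to compute this sum in space $O(\log N)$. A node is named by the bits of $b$, and membership in $J$ is recomputed by a recursion of depth at most $w$. The projector $[b]$ is a product of $O(\log N)$ matrices of constant size on $O(\log N)$ qubits. Its expectation is therefore a path sum indexed by $O(\log N)$ bits, which we can evaluate to any inverse-polynomial precision.

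The only difficulty is the choice of the family, because a greedy scan cannot store $L$ clauses. We use colour coding. One can construct in time $\poly(N)$ a list of maps $\chi:[n]\to[wL]$ such that every set of at most $wL$ qubits is mapped injectively by one of them~\cite{AYZ95,NSS95}. Put this list in the table. For a given $\chi$, scan the free clauses while storing only the set of colours used so far. Choose a clause when all the colours of its residual support are unused, and stop after $L$ choices.

The chosen supports are disjoint. If $\chi$ is injective on the supports chosen by the ordinary greedy scan, the two scans make the same choices. So some $\chi$ yields either $L$ clauses or a maximal family. We use the first such $\chi$, which we can recognize in logarithmic space by rerunning the scan.
\end{proof}

\begin{proof}[Proof for arbitrary gates]
For a set $W$ of outcomes, put $\cC[W]=\{i\in\cC:A(i)\subseteq W\}$. For each $z$, apply Lemma~\ref{lem:extrap} to the sets $A(i)$ of the violated clauses in $\cC$, with $s_0=1/(6w^2)$. Averaging over $z$ gives
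\[
\Bigl|\bra\sigma F_\cC\ket\sigma-\sum_jc_j\,\E_W\bra\sigma F_{\cC[W]}\ket\sigma\Bigr|\le\eta/2,
\]
where $W$ has density $s_j$ in the $j$th term. It suffices to estimate each of these means to inverse-polynomial precision.

The set $W^\circ=\{v:A_v\subseteq W\}$ is closed, and its outcomes determine which clauses of $\cC[W]$ are violated. At most $(ew^2)^r$ connected sets of size $r$ contain a given vertex of the adjacency graph. So $W^\circ$ has a component of size at least $r$ with probability at most $n2^{-r}$. Take $r=O(\log N)$ large enough that we may count such samples as zero.

Different components $C$ of $W^\circ$ have disjoint sets $B_C$. The probability of an assignment to the outcomes of $W^\circ$ in the first $l$ layers is therefore
\[
\prod_C\bra\sigma\prod_{v\in C,\ \mathrm{layer}(v)\le l}P_v(z)\ket\sigma .
\]
Given the earlier layers, the outcomes of layer $l$ in different components are thus independent. Their conditional law in $C$ is the ratio of the factors for $l$ and $l-1$. It depends on only $O(\log N)$ bits of data: the state $\sigma$ on $B_C$, and the earlier outcomes in $\bigcup_{v\in C}A_v$.

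For each $C$, each $l$ and each value of these data, the reduction computes this law and stores an independent sample from it. This takes polynomial time, with exponentially small error. Denominators below $2^{-N}$ can be ignored: a denominator is at least the probability of the corresponding data, so such data occur with total probability at most $\poly(N)2^{-N}$.

The set $W$, its components and these samples form a \emph{block} of the table. For every $\sigma$, a block determines an assignment to $W^\circ$ with the correct law, up to exponentially small error. Each bit of the assignment is found by a recursion on the layers. The recursion has constant depth and stores $O(\log N)$ bits per level. Hence we can test in logspace whether the assignment violates a clause of $\cC[W]$.

For each $j$, average this test over $\poly(N)$ independent blocks. There are at most $2^N$ queries, so Hoeffding's inequality and a union bound complete the proof.
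\end{proof}

\subsection{Encoding the Acceptance Operator}\label{sec:encode}

\begin{proposition}\label{prop:encode}
Fix a constant $C$. Given a correct table from Proposition~\ref{prop:estimate} of sufficient inverse-polynomial precision, there is an operator $\widehat M$ with $\|\widehat M-F|_X\|\le N^{-C}$ that is encodable with normalization at most $N$.
\end{proposition}

We first define the summary. A clause $i$ is \emph{new} after clauses $i_1,\dots,i_j$ if some set of at most $2k$ qubits meets each of $B(i_1),\dots,B(i_j)$ and misses $B(i)$. Given $z$, scan the clauses in increasing order. Record each one that is violated and is new after those already recorded.

Frankl's theorem~\cite{Fra82} concerns sets with $|Y_j|\le a$, $|T_j|\le b$, $Y_j\cap T_j=\emptyset$, and $Y_i\cap T_j\ne\emptyset$ for $i<j$. It says that there are at most $\binom{a+b}a$ such pairs. So we record at most
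\[
R=\binom{w+2k}{w}
\]
clauses. Pad the record with the symbol $\infty$ to length $R$, and call the result the \emph{summary} of $z$.

For a sequence $\alpha$ of length at most $R$, let $E_\alpha$ be the projector for the event that the summary begins with $\alpha$. Let $B(\alpha)$ be the union of the sets $B(i)$ over the clauses in $\alpha$, so that $|B(\alpha)|\le wR$. We reserve the letter $\kappa$ for sequences of length exactly $R$. We identify strings with sets, so $x\triangle y$ is the set of positions where $x$ and $y$ differ.

\begin{lemma}\label{lem:expansion}
For $x,y\in X$,
\[
\bra xF\ket y=\sum_{\kappa:\ x\triangle y\subseteq B(\kappa)}\mu_\kappa(x\triangle y)\,\bra xE_\kappa\ket y ,
\]
where $\mu_\kappa=\mu_\cV$ for $\cV=\{B(i):i\in\kappa\}$. Each coefficient has modulus at most $4^k$.
\end{lemma}

\begin{proof}
Put $S=x\triangle y$, so that $|S|\le2k$. For $T\subseteq S$, put $G_T=\prod_{i:\,B(i)\cap T=\emptyset}(I-Q_i)$. If $T\ne\emptyset$, then $\bra xG_T\ket y=0$, because $G_T$ does not act on $T$. Hence
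\[
\bra xF\ket y=\sum_{T\subseteq S}(-1)^{|T|}\bra xG_T\ket y .
\]
The projector $G_T$ is the event that $T$ meets the support of every violated clause. This happens exactly when $T$ meets the support of every recorded clause. Indeed, if $T$ met all of those and missed a violated clause, that clause would have been new and so recorded. Thus the alternating sum of the $G_T$ equals $\sum_\kappa\mu_\kappa(S)E_\kappa$. Finally, if $v\in S\setminus B(\kappa)$, then pairing each $T\not\ni v$ with $T\cup\{v\}$ shows that $\mu_\kappa(S)=0$.
\end{proof}

Call $\alpha=(i_1,\dots,i_j)$ \emph{admissible} if its clauses precede its symbols $\infty$, are increasing and mutually consistent, and are each new after their predecessors. Set $i_0=0$. For admissible $\alpha$ we have
\begin{equation}\label{eq:local-global}
E_\alpha=Q_\alpha F_{\cC_\alpha}.
\end{equation}
Here $Q_\alpha$ is the product of the $Q_i$ over the clauses in $\alpha$. The set $\cC_\alpha$ consists of the clauses $i$ such that, for some $l$, we have $i_{l-1}<i<i_l$ and $i$ is new after $i_1,\dots,i_{l-1}$. For inadmissible $\alpha$ we have $E_\alpha=0$, and we set $Q_\alpha=0$. Write
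\[
p_y(\alpha)=\bra yE_\alpha\ket y,\qquad q_y(\alpha)=\bra yQ_\alpha\ket y .
\]
We can compute $q_y$ very accurately, but we can estimate $p_y/q_y$ only to inverse-polynomial precision. The next lemma shows that this ratio is rarely small.

\begin{lemma}\label{lem:mass}
There is $\Lambda_0=2^{O(R)}$ such that, for every $y\in X$ and $j\le R$,
\[
\sum_{|\alpha|=j}\sqrt{p_y(\alpha)\,q_y(\alpha)}\le\Lambda_0 .
\]
\end{lemma}

\begin{proof}
Choose a random set $Z$ of qubits with the density $\delta$ of Lemma~\ref{lem:thin}. Independently, choose a set $W$ of outcomes with density $1/2$. \emph{Keep} clause $i$ if $B(i)\subseteq Z$ and $A(i)\subseteq W$. Let $\widetilde p(\alpha)$ be the probability, on input $\ket y$, that the summary formed from the kept clauses alone begins with $\alpha$. For every $Z$ and $W$ we have $\sum_{|\alpha|=j}\widetilde p(\alpha)=1$.

Fix $\alpha$ with $q_y(\alpha)>0$. Then $Q_\alpha=[b]$ for an assignment $b$ to the closed set $A=\bigcup_{i\in\alpha}A(i)$. Put $K=B(\alpha)=B_A$ and $A'=\Gamma(A)\setminus A$. Both $|A|$ and $|K|$ are at most $wR$, and $|A'|\le w^2R$.

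Let $\cC'$ consist of the clauses in $\cC_\alpha$ that are consistent with $b$ and satisfy $A(i)\cap A'=\emptyset$. Their residual supports are disjoint from $K$. Their projectors $Q_i^A$ commute, because the operators $[b]\otimes Q_i^A=[b]Q_i$ commute and $[b]\ne0$. Let $r$ and $r_Z$ be the quantities of Lemma~\ref{lem:thin} for these projectors. By~\eqref{eq:residual} and~\eqref{eq:local-global},
\[
p_y(\alpha)\le q_y(\alpha)\,r .
\]

Consider the event that $K\subseteq Z$, $A\subseteq W$ and $A'\cap W=\emptyset$. It has probability at least $\gamma=\delta^{wR}2^{-2w^2R}$. It is independent of $r_Z$, which depends only on $Z\setminus K$. On this event all the clauses of $\alpha$ are kept, so
\[
\widetilde p(\alpha)=\bra yQ_\alpha\prod_{i\in\cC_\alpha\text{ kept}}(I-Q_i)\ket y .
\]
Moreover, every kept clause of $\cC_\alpha$ that is consistent with $b$ lies in $\cC'$ and has its residual support inside $Z$. Thus $\widetilde p(\alpha)\ge q_y(\alpha)r_Z$ on the event. Lemma~\ref{lem:thin} now gives
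\[
\E\,\widetilde p(\alpha)\ge\gamma\,q_y(\alpha)\sqrt{r/2}\ge\gamma\sqrt{p_y(\alpha)q_y(\alpha)/2}.
\]
Summing over $\alpha$ proves the lemma with $\Lambda_0=\sqrt2/\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
Let $\eta\le1/2$ be an inverse polynomial in $N$, to be chosen at the end, and put $\zeta=(m+1)^{-R}$.

\smallskip\noindent\emph{Estimates.}
The operator $Q_\alpha$ is a product of at most $R$ explicit matrices on at most $wR$ qubits. Using $f(k)$ arithmetic operations on numbers of $f(k)\log N$ bits, we obtain a cheap function $\theta_y(\alpha)$ with
\[
q_y(\alpha)+\zeta\le\theta_y(\alpha)\le q_y(\alpha)+2\zeta .
\]
There are at most $1/\zeta$ sequences of each length. Lemma~\ref{lem:mass} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:mass}
\sum_{|\alpha|=j}\sqrt{p_y(\alpha)\theta_y(\alpha)}\le\Lambda_0+2 .
\end{equation}

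Next, for $x\triangle y\subseteq K=B(\alpha)$, we construct a cheap function $\widehat e_{xy}(\alpha)$ with
\begin{equation}\label{eq:estimate}
\bigl|\widehat e_{xy}(\alpha)-\bra xE_\alpha\ket y\bigr|\le\eta^2\sqrt{\theta_x(\alpha)\theta_y(\alpha)} .
\end{equation}
For inadmissible $\alpha$ it is zero. Otherwise, by~\eqref{eq:local-global},
\[
\bra xE_\alpha\ket y=\operatorname{Tr}\bigl[F_{\cC_\alpha}\bigl(Y\otimes\proj{y_{K^c}}\bigr)\bigr],\qquad Y=Q_\alpha\ket{y_K}\bra{x_K}Q_\alpha .
\]
The trace norm of $Y$ is $\sqrt{q_x(\alpha)q_y(\alpha)}$. Expand $Y$ in Pauli operators, and expand each of those in product eigenprojectors. The coefficients have total modulus at most $4^{wR}\|Y\|_1$.

For each of the $f(k)$ resulting product states, apply Proposition~\ref{prop:estimate} with precision $\eta^24^{-wR}/2$. These are valid queries. To test whether a clause is new, it suffices to search the subsets of $K$, and there are at most $N$ of them. Carrying out the remaining arithmetic to precision $\eta^2\zeta/2$ gives~\eqref{eq:estimate}.

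\smallskip\noindent\emph{Good prefixes.}
Put $\widehat p_y(\alpha)=\operatorname{Re}\widehat e_{yy}(\alpha)$ for nonempty $\alpha$, and $\widehat p_y(\emptyset)=1$. Call $\alpha$ \emph{good for $y$} if $\widehat p_y(\alpha')\ge\eta\,\theta_y(\alpha')$ for every nonempty prefix $\alpha'$ of $\alpha$, including $\alpha$ itself. For good $\alpha$, \eqref{eq:estimate} gives
\begin{equation}\label{eq:relative}
p_y(\alpha)/2\le\widehat p_y(\alpha)\le2p_y(\alpha).
\end{equation}
If the test fails at $\alpha'$, then $p_y(\alpha')\le2\eta\,\theta_y(\alpha')$, and so $p_y(\alpha')\le\sqrt{2\eta}\sqrt{p_y(\alpha')\theta_y(\alpha')}$. Summing~\eqref{eq:mass} over the $R$ possible lengths gives
\begin{equation}\label{eq:bad}
\sum_{\kappa\text{ not good for }y}p_y(\kappa)\le\beta:=R(\Lambda_0+2)\sqrt{2\eta}.
\end{equation}

\smallskip\noindent\emph{The encoding.}
Extend a prefix $\alpha$ by a symbol $c$ with weight $\widehat p_y(\alpha c)/(4\widehat p_y(\alpha))$ if $\alpha c$ is good for $y$, and with weight zero otherwise. These weights sum to at most $1$, by~\eqref{eq:relative} and the identity $\sum_cp_y(\alpha c)=p_y(\alpha)$. Applying Lemma~\ref{lem:tools}(2) $R$ times, we encode with normalization $1$ the map
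\[
G\ket y=2^{-R}\sum_{\kappa\text{ good for }y}\sqrt{\widehat p_y(\kappa)}\,\ket{y,\kappa}.
\]
Define also
\[
D=\sum_{x,y,\kappa}\mu_\kappa(x\triangle y)\,\frac{\widehat e_{xy}(\kappa)}{\sqrt{\widehat p_x(\kappa)\widehat p_y(\kappa)}}\,\ket{x,\kappa}\bra{y,\kappa},
\]
where the sum is over $x,y\in X$ and $\kappa$ good for both, with $x\triangle y\subseteq B(\kappa)$.

Since $E_\kappa$ is a projector, $|\bra xE_\kappa\ket y|\le\sqrt{p_x(\kappa)p_y(\kappa)}$. By~\eqref{eq:estimate} and~\eqref{eq:relative}, the entries of $D$ therefore have modulus at most $3\cdot4^k$. Group them by the positions of $x\triangle y$ in the sorted list of $B(\kappa)$. This writes $D/(3\cdot4^k)$ as a sum of $2^{wR}$ weighted permutations. Hence
\[
\widehat M=4^R\,G^\dagger DG
\]
is encodable with normalization $3\cdot4^{R+k}2^{wR}\le N$.

\smallskip\noindent\emph{The error.}
The entry $\bra x\widehat M\ket y$ is the sum in Lemma~\ref{lem:expansion}, restricted to those $\kappa$ that are good for both $x$ and $y$, with $\widehat e_{xy}(\kappa)$ in place of $\bra xE_\kappa\ket y$. For such $\kappa$, the right side of~\eqref{eq:estimate} is at most $2\eta\sqrt{p_x(\kappa)p_y(\kappa)}$. So the $(x,y)$ entry of $F|_X-\widehat M$ has modulus at most
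\[
4^k\sum_{\kappa:\ x\triangle y\subseteq B(\kappa)}\sqrt{p_x(\kappa)p_y(\kappa)}\,\bigl(2\eta+\mathbf 1[\kappa\text{ not good for }x]+\mathbf 1[\kappa\text{ not good for }y]\bigr).
\]

Suppose that $u_x(\kappa),v_y(\kappa)\ge0$ satisfy $\sum_\kappa u_x(\kappa)\le U$ and $\sum_\kappa v_y(\kappa)\le V$ for all $x$ and $y$. Given $\kappa$ and one of $x,y$, at most $2^{wR}$ choices of the other satisfy $x\triangle y\subseteq B(\kappa)$. For unit vectors $\phi$ and $\psi$, the Cauchy--Schwarz inequality thus gives
\[
\sum_{x,y,\kappa:\ x\triangle y\subseteq B(\kappa)}|\phi_x||\psi_y|\sqrt{u_x(\kappa)v_y(\kappa)}\le2^{wR}\sqrt{UV}.
\]
Apply this to each of the three terms, using~\eqref{eq:bad}. We obtain
\[
\|F|_X-\widehat M\|\le4^k2^{wR}\bigl(2\eta+2\sqrt\beta\bigr)\le f(k)\,\eta^{1/4}.
\]
Choosing $\eta=N^{-4(C+1)}$ completes the proof.
\end{proof}

\subsection{From Narrow Circuits to $2$-Local Hamiltonians}\label{sec:twolocal}

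Write $\sigma^+_\nu=\ket1\bra0_\nu$, $\sigma^-_\nu=\ket0\bra1_\nu$ and $n_\nu=\proj1_\nu$.

\begin{proposition}\label{prop:twolocal}
\textsc{Narrow Circuit Satisfiability} reduces deterministically to \textsc{Weight-$k$ $2$-Local Hamiltonian}$(0,1)$, with weight $O(k)$. The Hamiltonian is a linear combination of the operators $I$, $n_\nu$, $n_\nu n_{\nu'}$ and $\sigma^+_\nu\sigma^-_{\nu'}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:amp}, and pad the circuit to have at least $N$ gates. Divide its qubits into $r=O(k)$ registers of $\lfloor\log N\rfloor$ qubits each, with $r\ge2$. The $j$th gate applies one of two unitaries $U_{j,0},U_{j,1}$ to a register $a_j$, according to one \emph{control bit} in a different register. For a gate inside a single register, the two unitaries are equal and the control bit is arbitrary.

Split gate $j$ into the steps $2j-1$ and $2j$, and say that both steps \emph{move} register $a_j$. Step $t$ leads from time $t-1$ to time $t$, and the times are $0,\dots,T$. For each register, the steps that move it divide the times into intervals, which we call its \emph{epochs}.

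A register has a \emph{mode} $(e,u)$ for each of its epochs $e$ and each value $u$. The exception is the epoch $\{2j-1\}$ of $a_j$, whose modes are $(\{2j-1\},u,\beta)$ with $\beta\in\{0,1\}$. The Hamiltonian has one qubit for each mode, and the weight is $r$. Let $H_{\rm pen}$ be the sum of $n_\nu n_{\nu'}$ over the following pairs:
\begin{itemize}
\item two modes of the same register;
\item modes of different registers whose epochs are disjoint;
\item a mode $(\{2j-1\},u,\beta)$, and a mode of the controlling register in which the control bit of gate $j$ differs from $\beta$.
\end{itemize}

A weight-$r$ string of zero penalty occupies one mode of each register. Its epochs intersect pairwise, and being intervals they have a common time. That time is unique, because each step moves some register. The bit $\beta$, if present, is determined by the values. So these \emph{legal} strings correspond bijectively to pairs consisting of a time and a basis state of the circuit.

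Let $e^-$ be the epoch of $a_j$ that ends at $2j-2$, and $e^+$ the epoch that starts at $2j$. Define
\begin{align*}
K_{2j-1}&=\sum_{u,\beta}\sigma^+_{(\{2j-1\},u,\beta)}\,\sigma^-_{(e^-,u)},\\
K_{2j}&=\sum_{u,u',\beta}\bra{u'}U_{j,\beta}\ket u\;\sigma^+_{(e^+,u')}\,\sigma^-_{(\{2j-1\},u,\beta)}.
\end{align*}
Suppose that a term of $K_t$ takes one legal string to another. The epochs of the other registers contain both the old time, which is at most $t-1$, and the new time, which is at least $t$. They therefore contain $t-1$ and $t$, so these are the two times. It follows that the compression of $K_t$ to legal strings is $\ket t\bra{t-1}\otimes U_t$. Here $U_{2j-1}=I$, and $U_{2j}$ is the $j$th gate.

The diagonal part of the propagation term in Lemma~\ref{lem:kitaev} is $I-\frac12\proj0-\frac12\proj T$. On legal strings, $\proj0$ is the sum of $n_\nu$ over the first epoch of $a_1$, and $\proj T$ is similar. A projector onto a value of one circuit qubit is also a sum of operators $n_\nu$. Take $H_{\rm in}$ to be the number of ancillas equal to $1$. The input and output terms are then sums of products $n_\nu n_{\nu'}$. We have thus built a $2$-local, weight-preserving $H_0$ of norm $\poly(N)$ whose compression to legal strings is $H_K$.

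Put $H=H_0+\Delta H_{\rm pen}$, with $\Delta>2\|H_0\|$. By the projection lemma~\cite{KKR06}, its least eigenvalue in weight $r$ lies between $\lambda_{\min}(H_K)-\|H_0\|^2/(\Delta-2\|H_0\|)$ and $\lambda_{\min}(H_K)$. Let $\gamma=c_0/T^3$. For a large enough $\Delta=\poly(N)$, this eigenvalue is at most $\gamma/4$ on yes-instances and at least $3\gamma/4$ on no-instances. Output $(2/\gamma)(H-\gamma I/4)$, split into $\poly(N)$ terms of norm at most $1$. There are at least $N$ modes, so the number of terms is polynomial in the number of qubits.
\end{proof}

\subsection{Weft-$1$ Verification over a Finite Gate Set}\label{sec:back}

The next construction is a version of the one in~\cite[Sections 3 and 5]{BJL25}. We include it to show that a fixed gate set suffices.

\begin{proposition}\label{prop:back}
\textsc{Narrow Circuit Satisfiability} reduces deterministically to weight-$O(k)$ satisfiability of constant-depth circuits over $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$, with classical fanout and one final AND. The thresholds are $1-2^{-N}$ and $1-1/\poly(N)$. If the given instance has $c=1$ and $s=0$, the completeness can be taken to be $1$.
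\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:amp}, unless $c=1$ and $s=0$. Form $r=O(k)$ registers as before. Encode each register in a \emph{block} with one qubit per value, exactly one of which is $1$. Each gate becomes a product of $\poly(N)$ gates that preserve the weight of every block. These are $\mathsf T$ gates, swaps, Fredkin gates, and Hadamard gates on the span of $\ket{01}$ and $\ket{10}$.

After each of these gates, swap its qubits into fresh qubits of the same blocks~\cite{OT08}. In the resulting circuit $V_T\cdots V_1$, every qubit meets at most three gates. Add a clock block with qubits $0,\dots,T$, and ask for total weight $r+1$. On the clock qubits $t-1,t$ and the qubits of $V_t$, define the projector
\[
h_t=\tfrac12\bigl(\proj{10}+\proj{01}-\ket{01}\bra{10}\otimes V_t-\ket{10}\bra{01}\otimes V_t^\dagger\bigr).
\]
Let $\Phi$ project onto the strings in which one of the following pairs of qubits is $11$:
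\begin{itemize}
\item two qubits in the same block, including the clock block;
\item clock qubit $0$, and either a fresh qubit or a qubit encoding a value with a nonzero ancilla bit;
\item clock qubit $T$, and the final location of a value whose output bit is $0$.
\end{itemize}
The operator $H'=\Phi+\sum_th_t$ preserves the weight of each block. It is at least $I$ on every sector in which some block has weight at least $2$. The only other sector of total weight $r+1$ has weight $1$ in every block, and there $H'$ is the Hamiltonian of Lemma~\ref{lem:kitaev}. Its least energy in weight $r+1$ is therefore at most $2^{-N}$ on yes-instances, and zero if $c=1$ and $s=0$. On no-instances it is at least $c_0/T^3$.

Each $h_t$ overlaps at most eight others. Divide them into $15$ classes, possibly empty, with disjoint supports inside each class. The verifier selects one of $16$ tests using four random bits. It either measures all the $h_t$ in one class, or measures the witness in the computational basis and checks the listed pairs. It accepts if it finds no violation. Its rejection probability lies between $\langle H'\rangle/(16T)$ and $\langle H'\rangle/16$.

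To implement this, distribute the selection flags and the measured witness bits by classical fanout, and copy each into a fresh ancilla where it is needed. Each check, conditioned on its flag, is one of finitely many unitaries on $O(1)$ qubits with entries in $\mathbb Z[1/\sqrt2,i]$. Every such unitary has an exact circuit over $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$ with one ancilla~\cite{GS13}. The checks of one test run in parallel, and a single AND combines all the results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part (1), write the acceptance operator as in Lemma~\ref{lem:normal}. Apply Proposition~\ref{prop:encode} to each of its $O(1)$ terms, with total error at most $(c-s)/10$. By Lemma~\ref{lem:tools}(3) and (4), we obtain a narrow circuit with parameter $f(k)$ and gap $1/\poly(N)$. Proposition~\ref{prop:twolocal} converts it to a Hamiltonian. Randomness enters only through Proposition~\ref{prop:estimate}, and only for arbitrary gates.

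For part (2), let $H$ be a sum of $m'$ terms $H_j$. The compression of $H_j$ to weight $k$ is a sum of at most $2^\ell$ weighted permutations $y\mapsto y\triangle S$, where $S$ ranges over the subsets of its support. When $y\triangle S$ does not have weight $k$, we fix $y$ and assign the coefficient zero. So the compression of the positive operator $m'I-H$ is encodable with normalization $\poly(N)$. Lemma~\ref{lem:tools}(4) gives an equivalent narrow circuit, and Proposition~\ref{prop:back} finishes the proof.
\end{proof}

\section{Normalization and the $\W$-Hierarchy}\label{sec:consequences}

\begin{corollary}\label{cor:normal}
For every finite $\cG\supseteq\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$, the classes $\QW^{\cG}[1]$ and $\SQW^{\cG}[1]$ both equal the class of problems $\FPQT$-reducible to \textsc{Narrow Circuit Satisfiability}. With arbitrary gates, $\QW[1]$ and $\SQW[1]$ have the same closure under randomized $\FPQT$ reductions. In either gate model, and for each $\ell\ge2$, \textsc{Weight-$k$ $\ell$-Local Hamiltonian} is in $\FPQT$ if and only if $\QW[1]\subseteq\FPQT$.
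\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main}(1) reduces weft-$1$ circuits to narrow circuits. Proposition~\ref{prop:back} reduces narrow circuits to weft-$1$ circuits with a final AND. For the last claim, an $\FPQT$ algorithm can run a randomized reduction and then reduce its error by repetition.
\end{proof}

Recall that $\W[\mathrm{SAT}]$ is the class of problems reducible to weight-$k$ satisfiability of Boolean formulas of unrestricted depth. It contains $\W[t]$ for every $t$~\cite{DF13}.

\begin{corollary}\label{cor:W}
\textsc{Weight-$k$ $2$-Local Hamiltonian} is $\W[\mathrm{SAT}]$-hard under deterministic fixed-parameter reductions. Moreover $\W[\mathrm{SAT}]\subseteq\SQW_1[1]\subseteq\QW[1]$.
\end{corollary}

\begin{proof}
Take as witness the sorted list of the $k$ true variables. Formulas can be evaluated in logarithmic space~\cite{Lyn77}, so the predicate that the list is valid and satisfies the formula is cheap. Its reversible circuit can be written exactly over $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$. This gives a narrow instance with $c=1$ and $s=0$. Now apply Propositions~\ref{prop:twolocal} and~\ref{prop:back}.
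\end{proof}

In particular, if the weighted $2$-local Hamiltonian problem belonged to some $\W[t]$, then the $\W$-hierarchy would collapse to that level.

\section{Discussion}\label{sec:discussion}

We have shown that weighted local Hamiltonians, narrow verifiers and weft-$1$ verifiers have the same parameterized complexity. Two questions remain.

The first is whether the reduction for arbitrary gates can be made deterministic. Only the table of Proposition~\ref{prop:estimate} uses randomness. Each estimate is the mean of a polynomial-size Boolean circuit, so the table can be computed deterministically if $\mathsf E$ requires circuits of exponential size~\cite{IW97}. We do not know how to do this unconditionally. Rotations by small angles produce rare outcomes, and with classical fanout these can express the hard-core partition function of a graph of unbounded degree. A deterministic polynomial-time approximation for a single such graph is a recent result of Yin and Zhang~\cite{YZ26}. Here one table would have to serve all the graphs indexed by the $\binom nk$ witnesses.

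The second is perfect completeness. Our normalization leaves an exponentially small completeness error. It therefore does not settle the question of~\cite{BJL25} whether $\SQW_1[1]$ equals $\QW_1[1]$, the version of $\QW[1]$ with $c=1$. Grewal and Rudolph~\cite{GR26} recently proved that $\QMA$ has perfect completeness. Their prover sends a rational number with polynomially many bits, which a narrow witness cannot hold. A version of their theorem for narrow verifiers would identify all of these classes over $\{\mathsf H,\mathsf T,\mathrm{CNOT}\}$.

\end{document}
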